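\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\sc #1. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\LA}{\Lambda}
\newcommand{\LDV}{\Lambda_{\rm DV}}
\newcommand{\hP}{\widehat P}
\newcommand{\cP}{\check P}
\newcommand{\cQ}{\check Q}
\newcommand{\cE}{\check{\sf E}}
\newcommand{\cpi}{\check\pi}
\newcommand{\cf}{\check f}
\newcommand{\cmu}{\check\mu}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral Gaps and Large Deviations on the Whole Real Line\\
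for Ergodic Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Short Title:} Spectral Gaps and Large Deviations}
\bigskip

\begin{abstract}
\noindent
Let $S_n(F)$ be the partial sums of a bounded functional $F$ along a stationary
Markov chain on a general state space, and let $\LA(F)$ be the exponential growth
rate of the mean of $\exp S_n(F)$. The chain is only required to be ergodic and
aperiodic. It need not be irreducible or reversible, and no mixing rate is
prescribed. We prove the following.
\begin{description}
\item \textit{Spectral theory}:
The kernel $e^FP$ has a spectral gap in a weighted $L_2$ space if and only if
$\LA$ is G\^ateaux differentiable at $F$. Equivalently, paths confined to sets of
small measure have a strictly smaller growth rate.

\item \textit{Large deviations force a spectral gap}:
The empirical measures satisfy a large deviations principle in the
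$\tau$-topology, with compact level sets, if and only if $e^FP$ has a spectral gap
for \emph{every} bounded $F$. In that case $\LA$ is analytic everywhere. A drift
condition of Donsker--Varadhan type is necessary and sufficient.

\item \textit{Rigidity}:
Every bounded functional satisfies a large deviations principle on the whole real
line if and only if $\LA$ is given by the Donsker--Varadhan variational formula.
The rate functions are then necessarily convex.

\item \textit{Exact asymptotics}:
For non-lattice functionals the Bahadur--Rao formula holds wherever there is a
spectral gap. Under the $\tau$-topology principle it therefore holds throughout
the large deviations range.
\end{description}
\end{abstract}

\newpage
\section{Introduction}

Let $\Phi=\{\Phi(n):n\ge0\}$ be a Markov chain on a general state space $\X$, with
transition kernel $P$, started from an invariant probability measure $\pi$. For a
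bounded functional $F:\X\to\R$ put
\begin{equation}\label{e:Lambda}
S_n(F)=\sum_{k=0}^{n-1}F(\Phi(k)),\qquad m_n(F)=\E[e^{S_n(F)}],\qquad
\LA(F)=\limsup_{n\to\infty}\frac1n\log m_n(F).
\end{equation}
This paper is about these quantities when $F$ is not small.

\subsection{Multiplicative Ergodic Theory}

For a finite, irreducible and aperiodic chain, the Perron--Frobenius theorem
applies to the kernel $\hP_F(x,dy)=e^{F(x)}P(x,dy)$. It gives a positive solution
of the \emph{multiplicative Poisson equation}, and a \emph{multiplicative mean
ergodic theorem}:
\begin{equation}\label{e:mmet}
\hP_F\cf=e^{\LA(F)}\cf,\qquad\qquad
\E_x\bigl[e^{S_n(F)-n\LA(F)}\bigr]\to\cf(x)\quad\text{exponentially fast.}
\end{equation}
Kontoyiannis and Meyn \cite{KM03} showed that \eqref{e:mmet} survives on a general
state space when the chain is geometrically ergodic and $F$ is small. They also
showed that it can break down for large $F$, already for the M/M/1 queue. In
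\cite{KM05} they reached all $F$ under a Donsker--Varadhan drift condition and a
condition on transition densities. Both results give sufficient conditions, and
both require $\psi$-irreducibility.

Our first result identifies the functionals for which $\hP_F$ has a spectral gap.
Define the \emph{growth rate at infinity} by
\begin{equation}\label{e:Linf}
\LA_\infty(F)=\lim_{\eps\downarrow0}\ \sup_{\pi(A)\le\eps}\LA_A(F),\qquad
\LA_A(F)=\limsup_{n\to\infty}\frac1n\log
\E\bigl[e^{S_n(F)};\ \Phi(0),\dots,\Phi(n)\in A\bigr].
\end{equation}
Theorem~\ref{t:gap} states that, for any ergodic and aperiodic chain,
\[
\LA\text{ is differentiable at }F
\quad\Longleftrightarrow\quad \LA_\infty(F)<\LA(F)
\quad\Longleftrightarrow\quad \hP_F\text{ has a spectral gap.}
\]
Here differentiability means in every bounded direction. It follows that $\LA$ is
analytic wherever it is differentiable. The gap is in a weighted $L_2$ space,
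which is constructed in the proof. The weighted $L_\infty$ spaces of \cite{KM03}
are not available, since $P^n(x,\cdot)$ may be singular with respect to $\pi$ for
all $n$ and $x$.

\subsection{Probabilistic Limit Theorems}

Let $L_n=n^{-1}\sum_{k<n}\delta_{\Phi(k)}$ be the empirical measure. The
Donsker--Varadhan rate function of the stationary chain, and its transform, are
\begin{equation}\label{e:DV}
I(\mu)=\sup_u\mu\Bigl(\log\frac{u}{Pu}\Bigr)\quad(\mu\ll\pi),\qquad\qquad
\LDV(F)=\sup_\mu\,[\mu(F)-I(\mu)].
\end{equation}
The first supremum is over bounded measurable $u\ge1$, and $I(\mu)=\infty$ if
$\mu\not\ll\pi$.

A spectral gap is a standard tool for proving a large deviations principle (LDP).
Theorem~\ref{t:tau} shows that the implication can be reversed. Suppose $L_n$
satisfies the large deviations upper bound in the $\tau$-topology, with any rate
function whose level sets are compact. Then $\hP_F$ has a spectral gap for every
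bounded $F$. A bound on the logarithmic scale thus implies \eqref{e:mmet} for all
$F$. By Theorem~\ref{t:exact} it also implies, for non-lattice $F$ and throughout
the large deviations range,
\[
\Prob_x\{S_n(F)\ge nc\}\sim\frac{\cf_a(x)}{a\sqrt{2\pi n\sigma_a^2}}\,
e^{-n(ac-\LA(aF))}.
\]

One may ask for less, namely an LDP for each sequence $S_n(F)/n$ separately. In
\cite{KM03} this is proved near the mean, and it is noted that it can fail further
out. Theorem~\ref{t:rigid} shows that it holds on the whole line, for all bounded
$F$, exactly when $\LA=\LDV$.

Every ergodic and aperiodic chain therefore belongs to exactly one of three
classes.
\begin{description}
\item[I.] $\LA_\infty(0)=-\infty$. The $\tau$-topology LDP holds, and every kernel
$\hP_F$ has a spectral gap.
\item[II.] $\LA_\infty(0)>-\infty$ and $\LA=\LDV$. Every bounded functional
satisfies a full LDP with convex rate function, but $t\mapsto\LA(F+tG)$ has a
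corner for some $F$ and $G$.
\item[III.] $\LA\ne\LDV$. Some bounded functional satisfies no LDP at all.
\end{description}
Each class contains geometrically ergodic chains; see Section~\ref{s:examples}.

The results have some limits. Time is discrete, functionals are bounded, and
statements about a fixed initial state hold for $\pi$-almost every state. The
proofs give no lower bound on the size of the gap.

\subsection{Related Approaches}

\paragraph{A. Irreducible kernels.}
On a countable state space, a spectral gap corresponds to strong positive
recurrence, which compares the growth rate with a rate at infinity
\cite{VJ,GS,CS}. For $\psi$-irreducible kernels, Ney and Nummelin \cite{NN} obtain
analyticity from exponential moments of a regeneration cycle. In these settings
the passage from $\LA_\infty<\LA$ to a spectral gap is known in substance. The
arguments rest on an atom or a small set, and neither exists here.

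\paragraph{B. Conditions for large deviations.}
Sufficient conditions go back to Donsker and Varadhan \cite{DV}. De Acosta
\cite{dA} treats irreducible chains systematically, including necessary
conditions, and Daures \cite{Da} treats reducible chains on Euclidean spaces. Wu
\cite{Wu} proved the lower bound with rate $I$ for ergodic chains, and the
$\tau$-topology LDP for uniformly integrable kernels. For reversible processes he
also proved the converse. Examples where the LDP fails, or has an unexpected rate
function, appear in \cite{BJV,BD,Di}. We know of no earlier result that derives a
spectral gap from the LDP for a general chain, or that derives the
Donsker--Varadhan formula from the mere existence of limits.

\paragraph{C. Hyperbounded operators.}
Simon and H{\o}egh-Krohn \cite{SH} asked whether a reversible ergodic Markov
operator that maps $L_2$ into $L_q$, $q>2$, has a spectral gap. Miclo \cite{Mi}
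proved that it does; see also Wang \cite{Wa}. Gl\"uck \cite{Gl} extended this to
positive power-bounded operators. The kernel $e^{-\LA(F)}\hP_F$ is not known in
advance to be power-bounded, and Gong and Wu \cite{GW} treat such kernels under an
additional uniform positivity assumption. Theorem~\ref{t:tau} replaces these
operator-norm hypotheses by a weaker one that is also necessary.
Corollary~\ref{t:L2} gives the gap in $L_2(\pi)$ for all $F$ in the hyperbounded
case, and contains Miclo's theorem for aperiodic chains.

\paragraph{D. Sources of the method.}
The intersection argument in Lemma~\ref{t:strong} comes from the theory of
asymptotically invariant sets \cite{JS}. Restricting to a subset in order to gain
a spectral gap is the idea behind local spectral gap for group actions
\cite{BIS,Ma}. First-return operators are used as in \cite{Sa}. The link between
differentiability and countable additivity is known for convex risk measures
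\cite{JST,De}. The main new step is Proposition~\ref{t:set}. There a single
variational problem produces a set with both a drift condition and an
isoperimetric inequality, and this set takes the place of a small set.

\paragraph{Organization.}
Section~\ref{s:background} fixes the assumptions and collects standard tools.
Section~\ref{s:eigen} solves the multiplicative Poisson equation, and
Section~\ref{s:gap} proves the spectral gap criterion. Sections~\ref{s:ldp}
and~\ref{s:exact} contain the probabilistic results. Examples are in
Section~\ref{s:examples}, and one lemma on the rate function is proved in the
Appendix.

\section{Ergodicity and Growth Rates}\label{s:background}

\subsection{Assumptions and Notation}

The following is assumed throughout.
\begin{quote}
\textbf{(E)} \ $\X$ is a standard Borel space, $\pi$ is an invariant probability
measure for $P$, and for each $m\ge1$ every bounded solution of $P^mu=u$ is
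$\pi$-a.e.\ constant.
\end{quote}
Relations between functions or sets are understood modulo $\pi$-null sets. We
write $L_\infty$ for the real space $L_\infty(\pi)$, with norm $\|\cdot\|_\infty$,
and $\langle u,v\rangle=\pi(uv)$. The adjoint $P^*$ is again a Markov operator.
Positive operators are applied to arbitrary nonnegative functions by monotone
convergence. For an operator $T$ and a set $A$ we write $T_A=\ind_AT\ind_A$, with
the convention $T_A^0=\ind_A$. The letter $C$ denotes finite constants that may
change from line to line.

A bounded $u$ satisfies $Pu=u$ if and only if $u(\Phi(1))=u(\Phi(0))$ a.s. Hence
ergodicity depends only on the null sets of the law $\pi\otimes P$ of
$(\Phi(0),\Phi(1))$.

The function $\LA$ is convex and monotone on $L_\infty$, with $\LA(0)=0$ and
$\LA(F+c)=\LA(F)+c$. In particular it is Lipschitz. We call it
\emph{differentiable at $F$} if $t\mapsto\LA(F+tG)$ is differentiable at $0$ for
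every $G\in L_\infty$.

\begin{quote}
\textbf{Spectral gap.} The kernel $\hP_F$ \emph{has a spectral gap} if there is a
function $w>0$ with $\pi(w+1/w)<\infty$ such that $\hP_F$ is bounded on the
complex space $L_2^w:=L_2(w\pi)$, and
\begin{equation}\label{e:gapdef}
\bigl\|e^{-n\LA(F)}\hP_F^n-\cf\otimes\cmu\bigr\|_{L_2^w\to L_2^w}\le Ce^{-bn},
\qquad n\ge1,
\end{equation}
for some $b>0$, some $\cf>0$, and some probability measure $\cmu$ equivalent to
$\pi$.
\end{quote}
The condition on $w$ says that $1\in L_2^w\subset L_1(\pi)$. The limit in
\eqref{e:gapdef} is a projection, so $\cmu(\cf)=1$.

\subsection{The Growth Rate at Infinity}

Clearly $\LA_\infty(F)\le\LA(F)$ and
$\LA_\infty(F)\le\LA_\infty(0)+\|F\|_\infty$. Given $F\in L_\infty$, put
\[
T=e^{-\LA(F)}\hP_F,\qquad\text{so that}\qquad c_0^{-1}P\le T\le c_0P,\quad
c_0=e^{2\|F\|_\infty}.
\]
The definition \eqref{e:Linf} involves no uniformity in $A$, but uniformity is
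automatic.

\begin{lemma}\label{t:uniform}
{\em (Uniform Escape)}
If $\LA_\infty(F)<\LA(F)$, there are $\eps_0>0$, $\theta\in(0,1)$ and $C_0<\infty$
such that
\[
\langle1,T_A^n1\rangle\le C_0\theta^n\qquad\text{for all }n\ge0\text{ and all }
A\text{ with }\pi(A)\le\eps_0 .
\]
\end{lemma}

\begin{proof}
Choose $\theta<1$ and $\eps>0$ such that $\LA_A(F)-\LA(F)<\log\theta$ whenever
$\pi(A)\le\eps$. For each such $A$ the sequence
$\theta^{-n}\langle1,T_A^n1\rangle$ is bounded. If the lemma failed for this
$\theta$, there would be sets $A_k$ with $\pi(A_k)\le2^{-k}\eps$ and
$\sup_n\theta^{-n}\langle1,T_{A_k}^n1\rangle>k$. The sequence would then be
unbounded for $A=\bigcup_{k\ge1}A_k$.
\end{proof}

\subsection{Standard Tools}

\begin{description}
\item[T1.] (Ekeland \cite{Ek}.) Let $J$ be continuous and bounded below on a
complete metric space. For any $x_0$ and $\delta>0$ there is $x$ with
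$J(x)\le J(x_0)$ and $J(y)\ge J(x)-\delta\,d(x,y)$ for all $y$.

\item[T2.] (Cheeger's inequality; apply \cite{LS} to the symmetrization of $Q$.)
Let $\nu$ be a finite measure on $K$, and let $Q$ be a measure on $K\times K$ with
both marginals at most $\nu$. Suppose that
$Q(B\times(K\setminus B))\ge\kappa\nu(B)$ whenever $\nu(B)\le\nu(K)/2$, where
$\kappa>0$. Then
\[
\inf_{c}\int|u-c|^2\,d\nu\le C\iint|u(x)-u(y)|^2\,Q(dx,dy),\qquad u\in L_2(\nu).
\]

\item[T3.] (Schur's test.) Let $M$ be a positive kernel with adjoint $M^*$ relative
to $\nu$. If $V,V^*>0$, $MV\le aV$ and $M^*V^*\le aV^*$, then $M$ has norm at most
$a$ on $L_2((V^*/V)\nu)$. This follows from $|Mu|^2\le MV\cdot M(|u|^2/V)$.

\item[T4.] (Vitali--Hahn--Saks.) If $\mu_k\ll\pi$ are probability measures and
$\mu_k(B)$ converges for every $B$, then $\sup_k\mu_k(B)\to0$ as $\pi(B)\to0$.

\item[T5.] (Yosida--Hewitt \cite{YH}.) A positive linear functional $\mu$ on
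$L_\infty$ is a sum $\mu^a+\mu^s$ of positive functionals, where $\mu^a\ll\pi$ is
a measure and $\mu^s(B_k^c)=0$ for some sets with $\pi(B_k)\to0$.

\item[T6.] (Minimax \cite[Section~6.2]{AE}.) Let $\varphi(x,y)$ be a real function
on a product of convex sets, convex and lower semicontinuous in $x$ and concave in
$y$. If the sublevel sets of $\varphi(\cdot,y)$ are compact for some $y$, then
$\min_x\sup_y\varphi=\sup_y\inf_x\varphi$.
\end{description}

\section{The Principal Eigenfunction}\label{s:eigen}

In this section $F$ satisfies $\LA_\infty(F)<\LA(F)$. We take $\eps_0$ and
$\theta$ from Lemma~\ref{t:uniform}, and we fix $r$ with $1<r<1/\theta$.

\begin{proposition}\label{t:eigen}
{\em (Existence of Eigenfunctions)}
There are strictly positive $f,g\in L_1(\pi)$ with $Tf=f$, $T^*g=g$ and
$\pi(g)=\pi(fg)=1$. Moreover, with $\eps_1=\eps_0/3$,
\begin{equation}\label{e:escape}
\langle1+g,\,T_A^n(1+f)\rangle\le C\theta^n,\qquad n\ge0,\ \pi(A)\le\eps_1 .
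\end{equation}
\end{proposition}

\begin{proof}
For $\pi(A)\le\eps_0$ let $h_A=\sum_{n\ge0}r^nT_A^n1$ and
$h_A^*=\sum_{n\ge0}r^n(T^*)_A^n1$. By Lemma~\ref{t:uniform},
\begin{equation}\label{e:hh}
\langle h_A^*,T_A^nh_A\rangle=\sum_{k\ge0}(k+1)r^k\langle1,T_A^{n+k}1\rangle
\le C\theta^n .
\end{equation}
The first $N$ terms of $h_A$ are bounded uniformly in $A$, and the remaining terms
have integral at most $C(r\theta)^N$. So the functions $h_A$ are uniformly
integrable, and so are the $h_A^*$.

\emph{Step 1: compactness.}
For $0<s\le r$ and $N\ge0$ let $u=\sum_{n=0}^Ns^nT^n1$ and $M=\pi(u)\ge1$. Then
$u\le1+sTu$. The set $A=\{u>M/\eps_1\}$ has $\pi(A)\le\eps_1$, and
\[
\ind_Au\le(1+rc_0M/\eps_1)\ind_A+rT_Au .
\]
Iterate this inequality. The remainder $r^kT_A^ku$ tends to zero in $L_1$, because
$u$ is bounded. Therefore
\begin{equation}\label{e:dom}
u/M\le C(1+h_A),
\end{equation}
where $C$ does not depend on $s$ or $N$. The set $\mathcal U$ of all such functions
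$u/M$ is thus uniformly integrable, and its weak closure $\overline{\mathcal U}$
in $L_1(\pi)$ is weakly sequentially compact. Define $\mathcal U^*$ in the same way
from $T^*$. It has the same properties.

\emph{Step 2: a joint bound.}
Let $f\in\mathcal U$, $g\in\mathcal U^*$ and $\pi(A)\le\eps_1$. Let $D$ be the
union of $A$ and the two sets that \eqref{e:dom} associates with $f$ and $g$, so
that $\pi(D)\le\eps_0$. On $D$ we have $1+f\le Ch_D$ and $1+g\le Ch_D^*$. Off $D$
both functions are at most $C$. Hence \eqref{e:hh} gives \eqref{e:escape} and
$\pi(fg)\le C$, with uniform constants. Integration against a fixed nonnegative
function is weakly lower semicontinuous on the positive cone of $L_1$. Taking
limits first in $f$ and then in $g$, both bounds extend to
$f\in\overline{\mathcal U}$ and $g\in\overline{\mathcal U^*}$.

\emph{Step 3: limits.}
The series $\sum_ns^n\pi(T^n1)$ has radius of convergence $1$. So we can choose
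$s_j\downarrow1$ and $N_j$ such that $M_j\to\infty$ in Step~1. A weak limit point
$f$ of $u_j/M_j$ satisfies $\pi(f)=1$ and $f\le Tf$.

For $s<1$ the function $g_s=\sum_{n\ge0}s^n(T^*)^n1$ is integrable, it satisfies
$g_s\ge sT^*g_s$, and $g_s/\pi(g_s)\in\overline{\mathcal U^*}$. Letting
$s\uparrow1$ along a suitable sequence gives $g\in\overline{\mathcal U^*}$ with
$\pi(g)=1$ and $g\ge T^*g$. Since $g\ge c_0^{-1}P^*g$, the chain a.s.\ does not
move from $\{g>0\}$ to $\{g=0\}$. By ergodicity, $g>0$. Now
\[
\langle g,f\rangle\le\langle g,Tf\rangle=\langle T^*g,f\rangle
\le\langle g,f\rangle<\infty .
\]
Equality holds throughout, so $Tf=f$. Then $f>0$ by ergodicity as before, and
hence $T^*g=g$. Finally rescale $f$ so that $\pi(fg)=1$.
\end{proof}

The \emph{twisted chain} has kernel and invariant law
\[
\cP u=f^{-1}T(fu),\qquad\qquad\cpi=fg\,\pi .
\]
The adjoint of $\cP$ relative to $\cpi$ is $\cP^*u=g^{-1}T^*(gu)$. We write $\cE$
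for expectation under the stationary twisted chain, and $\cQ=\cpi\otimes\cP$.
Since $\cQ$ is equivalent to $\pi\otimes P$, the twisted chain is ergodic. Put
\[
U=1+1/f,\qquad U^*=1+1/g .
\]
Then $U^*(\Phi(0))U(\Phi(n))$ has $\cE$-mean
$\langle1+g,T^n(1+f)\rangle<\infty$. Since $\pi\ll\cpi$, the bound
\eqref{e:escape} gives $\eps_2\in(0,1/2]$ such that
\begin{equation}\label{e:escape2}
\cE\bigl[U^*(\Phi(0))\,U(\Phi(n));\ \Phi(0),\dots,\Phi(n)\in A\bigr]
\le C\theta^n,\qquad n\ge0,\ \cpi(A)\le\eps_2 .
\end{equation}

\section{Spectral Gap and Multiplicative Mean Ergodic Theorem}\label{s:gap}

\begin{theorem}\label{t:gap}
{\em (Spectral Gap Criterion)}
Assume {\em(E)}. For $F\in L_\infty$ the following are equivalent:
\begin{description}
\item[(i)] $\LA$ is differentiable at $F$.
\item[(ii)] $\LA_\infty(F)<\LA(F)$.
\item[(iii)] $\hP_F$ has a spectral gap.
\item[(iv)] $\LA$ is analytic in a neighborhood of $F$ in $L_\infty$.
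\end{description}
When they hold, \eqref{e:mmet} holds for $\pi$-a.e.\ $x$, and
$e^{-n\LA(F)}m_n(F)\to\pi(\cf)$. The derivative of $\LA$ at $F$ is the probability
measure $\cf\cmu$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $\LA_\infty(F)=\LA(F)$. Choose
$n_k\uparrow\infty$ and sets $A_k$ with $\pi(A_k)\to0$, such that the events
$\Omega_k=\{\Phi(0),\dots,\Phi(n_k)\in A_k\}$ satisfy
\[
z_k:=\E\bigl[e^{S_{n_k}(F)};\Omega_k\bigr]\ge e^{n_k(\LA(F)-1/k)} .
\]
The formula $\mu_k(G)=z_k^{-1}\E[L_{n_k}(G)\,e^{S_{n_k}(F)};\Omega_k]$ defines
probability measures $\mu_k\ll\pi$ with $\mu_k(A_k)=1$. Jensen's inequality gives
$m_{n_k}(F+G)\ge z_ke^{n_k\mu_k(G)}$, and so
\[
\LA(F+G)-\LA(F)\ge\limsup_k\mu_k(G).
\]
Apply this to $\pm tG$ and let $t\downarrow0$. Under (i) we find that $\mu_k(G)$
converges for every $G$, which contradicts T4.

(ii)$\Rightarrow$(iii). This is Proposition~\ref{t:spectrum}(iv) below.

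(iii)$\Rightarrow$(iv). The operator $\hP_{F+G}=e^G\hP_F$ on $L_2^w$ depends
analytically on the complex bounded function $G$. By perturbation theory
\cite{Ka}, for small $\|G\|_\infty$,
\begin{equation}\label{e:pert}
\lambda_G^{-n}\hP_{F+G}^n=\Pi_G+O(e^{-bn/2})
\end{equation}
uniformly in operator norm. Here the eigenvalue $\lambda_G$ and the rank-one
projection $\Pi_G$ are analytic in $G$. Hence
$m_n(F+G)=\lambda_G^n(\pi(\Pi_G1)+o(1))$, and $\pi(\Pi_G1)\ne0$ for small $G$. For
real $G$ this forces $\lambda_G=e^{\LA(F+G)}$, which proves (iv). The first-order
term of $\log\lambda_G$ is $\cmu(G\cf)$.

The implication (iv)$\Rightarrow$(i) is trivial. Finally, \eqref{e:gapdef} applied
to the function $1$ gives exponential convergence in $L_1(\pi)$. The
Borel--Cantelli lemma then gives it almost everywhere.
\end{proof}

For the rest of this section we assume (ii) and use the notation of
Section~\ref{s:eigen}.

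\subsection{Almost Invariant Sets}

The \emph{flow} out of a set $B$ is
$\partial(B)=\cQ(B\times B^c)=\cQ(B^c\times B)$.

\begin{lemma}\label{t:strong}
For each $\delta>0$, the flows of the sets $B$ with $\delta\le\cpi(B)\le1-\delta$
are bounded away from zero.
\end{lemma}

\begin{proof}
Otherwise there are sets $B_k$ with $\partial(B_k)\to0$ and
$\cpi(B_k)\to\beta\in(0,1)$. We have
$\cpi(|\cP\ind_{B_k}-\ind_{B_k}|)=2\partial(B_k)$. So every weak limit point of
$\ind_{B_k}$ in $L_2(\cpi)$ is $\cP$-invariant, and by ergodicity it equals
$\beta$. Thus $\cpi(D\cap B_k)\to\beta\cpi(D)$ for each fixed $D$.

Fix $m$ with $2\beta^m\le\eps_2$. Choosing $k_1,\dots,k_m$ successively, we obtain
sets $B=B_{k_1}\cap\dots\cap B_{k_m}$ with $\beta^m/2\le\cpi(B)\le2\beta^m$, for
which $\partial(B)\le\sum_i\partial(B_{k_i})$ is as small as we please. The twisted
chain stays in $B$ during $[0,n]$ with probability at least
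$\cpi(B)-n\partial(B)$. By \eqref{e:escape2}, $\beta^m/2\le C\theta^n$ for every
$n$, which is impossible.
\end{proof}

\subsection{A Substitute for a Small Set}

For $\cpi(A)\le\eps_2$ define
\[
V_A=\sum_{n\ge0}r^n\cP_A^nU,\qquad\qquad V_A^*=\sum_{n\ge0}r^n(\cP^*)_A^nU^* .
\]
These functions vanish off $A$ and are at least $1$ on $A$. By \eqref{e:escape2},
$\cpi(V_AV_A^*)<\infty$.

\begin{proposition}\label{t:set}
{\em (Drift and Isoperimetry)}
For each $\eps\in(0,\eps_2]$ there is a set $A$ with $\cpi(A)\le\eps$ whose
complement $K$ has the following properties:
\begin{description}
\item[(i)] The functions $f$, $g$, $1/f$, $1/g$, $\cP V_A$ and $\cP^*V_A^*$ are
bounded on $K$.
\item[(ii)] For all $u\in L_2(K,\cpi)$,
\[
\inf_c\int_K|u-c|^2\,d\cpi\le C\,\mathcal D(u),\qquad
\mathcal D(u):=\iint_{K\times K}|u(x)-u(y)|^2\,\cQ(dx,dy).
\]
\end{description}
\end{proposition}

\begin{proof}
Choose $t_k$ with $\cpi\{f+g>t_k\}\le2^{-k}$, and let
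$\phi=\sum_{k\ge1}\ind\{f+g>t_k\}$. Then $\cpi(\phi)\le1$, and $f+g$ is bounded on
any set on which $\phi$ is bounded.

Let $\mathcal A$ be the complete metric space of sets with $\cpi(A)\le\eps$, with
distance $\cpi(A\triangle A')$. On $\mathcal A$ define
\[
\Psi(A)=\cpi(\phi\ind_A)+\sum_{n\ge0}r^n\,
\cE\bigl[U^*(\Phi(0))\,U(\Phi(n));\ \Phi(0),\dots,\Phi(n)\in A\bigr].
\]
Each term is continuous in $A$, and the series converges uniformly by
\eqref{e:escape2}. So $\Psi$ is continuous and bounded by a constant $C_1$. By
Lemma~\ref{t:strong} there is $\kappa_0>0$ such that $\partial(B)\ge\kappa_0$
whenever $\eps/2\le\cpi(B)\le3/4$. Put $\eta=\kappa_0/(2C_1)$, and apply T1 to
\[
J(A)=\partial(A)-\eta\Psi(A),
\]
starting from the empty set, with $\delta=\eta/2$. The resulting set $A$ has
$J(A)\le0$. Hence $\partial(A)\le\kappa_0/2$, and therefore $\cpi(A)<\eps/2$.

For any $B\subset K=A^c$,
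\begin{equation}\label{e:flow}
\partial(A\cup B)-\partial(A)=\cQ(B\times(K\setminus B))-\cQ(A\times B)
\le\cQ(B\times(K\setminus B)).
\end{equation}
Suppose now that $\cpi(B)\le\eps/2$, so that $A\cup B\in\mathcal A$. In
$\Psi(A\cup B)-\Psi(A)$ keep only the paths that have one endpoint in $B$ and all
other points in $A$. Since $r,U,U^*\ge1$, this gives
\[
\Psi(A\cup B)-\Psi(A)\ge\int_BW\,d\cpi,\qquad
W:=\phi+UU^*+\cP V_A+\cP^*V_A^*\ge1 .
\]
Combine this with \eqref{e:flow} and with
$J(A\cup B)\ge J(A)-\frac\eta2\cpi(B)$. We obtain
\begin{equation}\label{e:key}
\frac\eta2\int_BW\,d\cpi\ \le\ \cQ(B\times(K\setminus B))\ \le\ \cpi(B),
\qquad B\subset K,\ \cpi(B)\le\eps/2 .
\end{equation}

By the outer terms of \eqref{e:key}, the set $K\cap\{W>2/\eta\}$ has no subset
with measure in $(0,\eps/2]$. It is therefore a finite union of atoms. As $W$ is
integrable, it is bounded on $K$, and (i) follows.

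The first inequality in \eqref{e:key} gives
$\cQ(B\times(K\setminus B))\ge\frac\eta2\cpi(B)$ when $\cpi(B)\le\eps/2$. If
instead $\eps/2<\cpi(B)\le\cpi(K)/2$, then $\eps/2\le\cpi(A\cup B)\le3/4$, and
\eqref{e:flow} gives $\cQ(B\times(K\setminus B))\ge\kappa_0/2$. So T2 applies, and
(ii) follows.
\end{proof}

\subsection{The Spectrum of the Twisted Kernel}

Fix $A$ and $K$ as in Proposition~\ref{t:set}, and define
\[
V=\ind_K+V_A,\qquad V^*=\ind_K+V_A^*,\qquad
\mathcal H=L_2\bigl((V^*/V)\,\cpi\bigr).
\]
Then $1\le U\le CV$, $1\le U^*\le CV^*$ and $\cpi(VV^*)<\infty$. Consequently
$\mathcal H$ contains the bounded functions and is continuously embedded in
$L_1(\cpi)$.

\begin{proposition}\label{t:spectrum}
Let $G$ be a real measurable function, and let $L=e^{iG}\cP$.
\begin{description}
\item[(i)] $L$ is bounded on $\mathcal H$, with spectrum in the closed unit disc.
\item[(ii)] If $\zeta$ is in the spectrum of $L$ and $|\zeta|=1$, then there is a
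function $v$ with $|v|=1$ and
\begin{equation}\label{e:cob}
e^{iG(\Phi(0))}\,v(\Phi(1))=\zeta\,v(\Phi(0))\qquad\text{a.s.}
\end{equation}
\item[(iii)] $\cP^n\to1\otimes\cpi$ exponentially fast in the operator norm of
$\mathcal H$.
\item[(iv)] $\hP_F$ has a spectral gap, with $w=gV^*/(fV)$, $\cf=f$ and
$\cmu=g\pi$.
\end{description}
\end{proposition}

\begin{proof}
(i) By construction $\cP_AV\le V/r$, and $\cP V\le CV$ by
Proposition~\ref{t:set}(i). The same inequalities hold for $\cP^*$ and $V^*$. By
T3, $L$ is bounded and $\|L_A\|\le1/r$.

Split $\mathcal H$ into the functions supported on $K$ and those supported on $A$.
The first summand is $L_2(K,\cpi)$. For $|\zeta|>1/r$ the block $\zeta-L_A$ is
invertible. Block elimination then gives
\begin{equation}\label{e:schur}
\zeta-L=M_1(\zeta)\begin{pmatrix}\zeta(I-R_\zeta)&0\\0&\zeta-L_A\end{pmatrix}
M_2(\zeta),\qquad
R_\zeta=\sum_{n\ge1}\zeta^{-n}\,\ind_KL(\ind_AL)^{n-1}\ind_K,
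\end{equation}
where $M_1$ and $M_2$ are invertible and analytic in $\zeta$. Let $\tau\ge1$ be the
first return time to $K$. For $x\in K$,
\[
R_\zeta u(x)=\cE_x[\xi\,u(\Phi(\tau))],\qquad\xi=\zeta^{-\tau}e^{iS_\tau(G)} .
\]
The return chain preserves the restriction of $\cpi$ to $K$. Hence
$\|R_\zeta\|\le1/|\zeta|$ for $|\zeta|\ge1$, and (i) follows.

(ii) Let $|\zeta|=1$. With the inner product of $L_2(K,\cpi)$,
\[
\mathcal E(u):=\cE\bigl[\,|u(\Phi(0))-\xi u(\Phi(\tau))|^2;\ \Phi(0)\in K\bigr]
=2\,{\rm Re}\,(u,(I-R_\zeta)u).
\]
Restricting to the event $\{\tau=1\}$ and using $|\xi|=1$, we get
\begin{equation}\label{e:forms}
\mathcal D(|u|)\le\mathcal E(u),\qquad\qquad
\mathcal D(v\,\overline{v'})\le2\mathcal E(v)+2\mathcal E(v')
\quad\text{if }|v|=|v'|=1 .
\end{equation}
If $\zeta$ is in the spectrum, then $I-R_\zeta$ is not invertible, so $\mathcal E$
is not coercive. Thus there are $u_k$ with $\int_K|u_k|^2d\cpi=\cpi(K)$ and
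$\mathcal E(u_k)\to0$. By \eqref{e:forms} and Proposition~\ref{t:set}(ii),
$|u_k|\to1$ in $L_2(K,\cpi)$. We may therefore replace $u_k$ by functions $v_k$ of
modulus one, and along a subsequence $\mathcal E(v_k)\le4^{-k}$.

The same two facts show that $v_{k+1}\overline{v_k}$ is within $C2^{-k}$ of a
constant of modulus one. After each $v_k$ is multiplied by a suitable such
constant, the sequence converges. Its limit $v$ has $|v|=1$ on $K$ and
$\mathcal E(v)=0$, so $R_\zeta v=v$.

Extend $v$ to $A$ by $v(x)=\cE_x[\xi\,v(\Phi(\tau))]$. Then $|v|\le1$ and
$Lv=\zeta v$ on $\X$. It follows that $|v|\le\cP|v|$, so $|v|=1$ by invariance of
$\cpi$ and ergodicity. Equality in the triangle inequality now gives
\eqref{e:cob} $\cQ$-a.s., and hence $\pi\otimes P$-a.s.

(iii) Take $G=0$ and $\zeta=1$. Both $R_1$ and its adjoint fix the constants, and
$\mathcal E\ge\mathcal D$. By Proposition~\ref{t:set}(ii), $I-R_1$ is invertible on
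the orthogonal complement of the constants. By \eqref{e:schur}, $I-\cP$ is
Fredholm of index zero, and its kernel consists of the constants. Since $1$ is a
boundary point of the spectrum, the analytic Fredholm theorem shows that it is an
isolated eigenvalue of finite multiplicity. It is algebraically simple, because
integration against $\cpi$ shows that $(I-\cP)u=1$ has no solution in
$\mathcal H$.

Let $\zeta$ be any spectral point of modulus one, with $v$ as in (ii). Then $v^m$
is an eigenfunction with eigenvalue $\zeta^m$ for every $m$. As $1$ is isolated,
$\zeta^m=1$ for some $m\ge1$. Then \eqref{e:cob} gives $P^mv=v$, so $v$ is constant
by (E), and $\zeta=1$. The rest of the spectrum therefore lies in a disc of radius
less than one, which proves (iii).

(iv) The map $u\mapsto fu$ is an isometry of $\mathcal H$ onto $L_2^w$. It carries
$\cP$ to $T$, and $1\otimes\cpi$ to $f\otimes g\pi$. Since $1/f\le CV$ and
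$1/g\le CV^*$,
\[
\pi(w)+\pi(1/w)=\cpi\Bigl(\frac{V^*}{Vf^2}\Bigr)+\cpi\Bigl(\frac{V}{V^*g^2}\Bigr)
\le C\,\cpi(VV^*)<\infty .
\]
\end{proof}

\section{Large Deviations}\label{s:ldp}

For a linear functional $\mu$ put $\LA^*(\mu)=\sup_F[\mu(F)-\LA(F)]$. If
$\LA^*(\mu)<\infty$, then $\mu$ is positive, $\mu(1)=1$, and $\mu$ vanishes on
functions that are zero $\pi$-a.e. The next lemma is proved in the Appendix. Parts
(a) and (c) are essentially known \cite{DV,Wu}.

\begin{lemma}\label{t:rate}
\begin{description}
\item[(a)] $\LA^*(\mu)=I(\mu)$ for every probability measure $\mu\ll\pi$. In
particular, $\LDV\le\LA$.
\item[(b)] If $\LA^*(\mu)<\infty$ and $\mu=\mu^a+\mu^s$ as in {\em T5}, then
\[
\mu(F)-\LA^*(\mu)\le\LDV(F)+2\|F\|_\infty\,\mu^s(\X).
\]
\item[(c)] If $F:\X\to\R^d$ is bounded and $O\subset\R^d$ is open, then
\[
\liminf_n\frac1n\log\Prob\{S_n(F)/n\in O\}\ge-\inf\{I(\mu):\mu(F)\in O\}.
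\]
\end{description}
\end{lemma}

\subsection{Large Deviations Force a Spectral Gap}

The $\tau$-topology on probability measures is generated by the maps
$\mu\mapsto\mu(F)$, with $F$ bounded and measurable. We use the $\sigma$-field
generated by the same maps. A rate function is \emph{good} if its level sets are
compact.

\begin{theorem}\label{t:tau}
{\em (Characterization of the Donsker--Varadhan Principle)}
Under {\em(E)} the following are equivalent:
\begin{description}
\item[(i)] $L_n$ satisfies the large deviations upper bound in the $\tau$-topology,
with some good rate function.
\item[(ii)] $L_n$ satisfies the LDP in the $\tau$-topology, with good rate
function $I$.
\item[(iii)] $\LA_\infty(0)=-\infty$.
\item[(iv)] $\hP_F$ has a spectral gap for every $F\in L_\infty$.
\item[(v)] $\LA$ is differentiable, or equivalently analytic, on all of $L_\infty$.
\item[(vi)] For every measurable $N:\X\to[0,\infty)$ there are a nondecreasing
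function $\varphi\ge0$ tending to infinity, a constant $b$, and a function $V\ge0$
with $\pi(e^V)<\infty$, such that
\[
\log\bigl(e^{-V}Pe^V\bigr)\le-\varphi(N)+b .
\]
\end{description}
\end{theorem}

On a Polish space, $N$ may be chosen to have compact sublevel sets off a null set.
Then (vi) shows that the Lyapunov condition of \cite{DV,KM05} is necessary, in its
almost-everywhere form. The $\tau$-topology cannot be replaced by the weak
topology. An irrational rotation satisfies (E) and, being uniquely ergodic, a
trivial LDP in the weak topology, but it has no spectral gap.

\begin{proof}
Theorem~\ref{t:gap} gives (iii)$\Rightarrow$(iv)$\Leftrightarrow$(v), and
(ii)$\Rightarrow$(i) is trivial.

If (iii) fails, there are $M<\infty$ and sets $A_k$ with $\pi(A_k)\le2^{-k}$ and
$\LA_{A_k}(0)\ge-M$. Removing the null set $\limsup_jA_j$ from
$\bigcup_{j\ge k}A_j$, we obtain sets with
\begin{equation}\label{e:Bk}
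B_k\downarrow\emptyset,\qquad\LA_{B_k}(0)\ge-M .
\end{equation}

(i)$\Rightarrow$(iii). Suppose \eqref{e:Bk} holds, and let $J$ be the rate
function. The sets $\Gamma_k=\{\mu:\mu(B_k)=1\}$ are closed and decreasing, and the
upper bound gives $\inf_{\Gamma_k}J\le M$. By compactness of $\{J\le M+1\}$, some
probability measure lies in every $\Gamma_k$. This contradicts
$B_k\downarrow\emptyset$.

(vi)$\Rightarrow$(iii). Suppose \eqref{e:Bk} holds, and apply (vi) to
$N=\sum_k\ind_{B_k}$. Iterating the drift inequality gives
$m_n(\varphi(N))\le e^{bn}\pi(e^V)$. Hence
$\LA_{B_k}(0)\le b-\varphi(k)\to-\infty$, a contradiction.

It remains to deduce (ii) and (vi) from (iv). We first claim that (iv) implies
\begin{equation}\label{e:cont}
\LA(M\ind_{B_k})\to0\qquad\text{whenever }M>0\text{ and }B_k\downarrow\emptyset .
\end{equation}
Suppose instead that $\LA(M\ind_{B_k})\ge\eta>0$ for all $k$. Let $\mathcal C$ be
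the closed convex hull of these functions in $L_\infty$. A finite convex
combination dominates one of them, so $\LA\ge\eta$ on $\mathcal C$. By T1 there is
$F\in\mathcal C$ with
\[
\LA(F')\ge\LA(F)-\frac{\eta}{2M}\|F'-F\|_\infty,\qquad F'\in\mathcal C .
\]
By Theorem~\ref{t:gap}, the derivative of $\LA$ at $F$ is a probability measure
$\mu$. Convexity gives $\mu(F)\ge\LA(F)-\LA(0)\ge\eta$. Differentiating along the
segment from $F$ to $M\ind_{B_k}$, we find
$M\mu(B_k)\ge\mu(F)-\eta/2\ge\eta/2$ for all $k$. This is impossible, so
\eqref{e:cont} holds.

(iv)$\Rightarrow$(ii). The limit in \eqref{e:Lambda} exists, and $\LA$ is finite
and differentiable on every finite-dimensional subspace. By the projective form of
the G\"artner--Ellis theorem \cite[Corollary~4.6.11]{DZ}, $L_n$ satisfies the LDP
with good rate function $\LA^*$ in the algebraic dual of the space of bounded
measurable functions. Let $\LA^*(\mu)<\infty$ and $B_k\downarrow\emptyset$. Then
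\eqref{e:cont} gives $\limsup_k\mu(B_k)\le\LA^*(\mu)/M$ for every $M$. So $\mu$ is
a probability measure, and $\mu\ll\pi$. The LDP therefore restricts to the space
of probability measures \cite[Lemma~4.1.5]{DZ}. Its rate function is $I$ by
Lemma~\ref{t:rate}(a).

(iv)$\Rightarrow$(vi). For each $k\ge1$, all sufficiently large $t$ satisfy
\[
m_n(2^k\ind\{N>t\})\le e^n\qquad\text{for all }n .
\]
Indeed, \eqref{e:cont} and monotonicity in $t$ handle all $n$ beyond some $n_0$,
and dominated convergence handles the others. Choose such values
$t_k\uparrow\infty$, and put $\varphi(t)=\#\{k:t_k<t\}$. H\"older's inequality with
exponents $2^k$ gives $m_n(\varphi(N))\le e^n$. The function
$e^V=\sum_{n\ge0}e^{-2n}\hP_{\varphi(N)}^n1$ is then integrable and at least $1$,
and it satisfies the drift inequality with $b=2$.
\end{proof}

\subsection{Rigidity of the Rate Function}

\begin{theorem}\label{t:rigid}
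{\em (Large Deviations on the Whole Real Line)}
Under {\em(E)} the following are equivalent:
\begin{description}
\item[(i)] For every bounded $F:\X\to\R$, the sequence $S_n(F)/n$ satisfies an LDP
with some rate function.
\item[(ii)] For every $F\in L_\infty$, the limit $\lim_nn^{-1}\log m_n(F)$ exists.
\item[(iii)] $\LA=\LDV$ on $L_\infty$.
\item[(iv)] For every $d$ and every bounded $F:\X\to\R^d$, the sequence $S_n(F)/n$
satisfies the LDP whose rate function is the lower semicontinuous envelope of the
convex function $j(c)=\inf\{I(\mu):\mu(F)=c\}$.
\end{description}
\end{theorem}

\begin{proof}
The implication (iv)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is
Varadhan's lemma.

(iii)$\Rightarrow$(iv). The function $a\mapsto\LA(a\cdot F)$ is the Legendre
transform of $j$. Since $S_n(F)/n$ is bounded, Chebyshev's bound gives the upper
estimate with rate $j^{**}$ \cite[Theorem~4.5.3]{DZ}, and $j^{**}$ is the envelope
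of $j$. Lemma~\ref{t:rate}(c) is the matching lower estimate.

(ii)$\Rightarrow$(iii). Suppose that $\LA(F)>\LDV(F)$, and put
\[
c=\frac{\LA(F)-\LDV(F)}{1+2\|F\|_\infty}>0 .
\]
We show that changes on arbitrarily small sets can move $\LA$ in both directions,
and that a pointwise limit of continuous functions cannot behave in this way.

Since $\LA$ is convex and continuous, $\LA(F')=\max_\mu[\mu(F')-\LA^*(\mu)]$ for
all $F'$. The level sets of $\LA^*$ are weak$^*$ compact in the dual of
$L_\infty$. Let $\mathcal G=\{G\in L_\infty:0\le G\le1\}$, and let $\mathcal G_\eps$
be the subset on which $\pi(G)\le\eps$. By T5,
$\sup_{G\in\mathcal G_\eps}\mu(G)\ge\mu^s(\X)$. So T6 gives
\[
\inf_{G\in\mathcal G_\eps}\LA(F-G)
\le\sup_\mu\bigl[\mu(F)-\LA^*(\mu)-\mu^s(\X)\bigr]\le\LA(F)-c .
\]
The last inequality is clear when $\mu^s(\X)\ge c$, and it follows from
Lemma~\ref{t:rate}(b) when $\mu^s(\X)<c$. Hence there are $G_k\in\mathcal G$ with
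\[
\pi(G_k)\to0,\qquad\LA(F-G_k)\le\LA(F)-c/2 .
\]

Give $\mathcal G$ the complete metric of $L_1(\pi)$. Each function
$G\mapsto n^{-1}\log m_n(F-G)$ is continuous. By (ii) and Baire's theorem, the
continuity points of $G\mapsto\LA(F-G)$ are dense. Let $\mu$ be a subgradient of
$\LA$ at $F$, with sets $B_k$ as in T5. Choose a continuity point $G$ so close to
$0$ that $\mu^a(G)\le c/4$. Both $\max(G,G_k)$ and $G\ind_{B_k^c}$ converge to $G$.
However,
\[
\LA(F-\max(G,G_k))\le\LA(F)-c/2,\qquad
\LA(F-G\ind_{B_k^c})\ge\LA(F)-\mu^a(G)\ge\LA(F)-c/4 .
\]
This contradicts continuity at $G$.
\end{proof}

\section{Exact Large Deviations Asymptotics}\label{s:exact}

Following the lattice characterization in \cite{KM03}, call $F$ \emph{strongly
non-lattice} if \eqref{e:cob} with $G=\omega F$ has no solution $|v|=|\zeta|=1$ for
any real $\omega\ne0$. In this section $F$ is fixed, $S_n=S_n(F)$, and
$\LA(a)=\LA(aF)$.

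\begin{theorem}\label{t:exact}
{\em (Exact Large Deviations)}
Assume {\em(E)}. Let $F$ be bounded and strongly non-lattice, and let $a>0$ satisfy
$\LA_\infty(aF)<\LA(aF)$. Put $c=\LA'(a)$ and $\sigma_a^2=\LA''(a)$, and let
$\cf_a$ be the eigenfunction in \eqref{e:gapdef} for $aF$. Then $\sigma_a^2>0$, and
for $\pi$-a.e.\ $x$,
\[
\Prob_x\{S_n\ge nc\}\sim\frac{\cf_a(x)}{a\sqrt{2\pi n\sigma_a^2}}\,
e^{-n(ac-\LA(a))},\qquad n\to\infty .
\]
The same holds for the stationary chain, with $\pi(\cf_a)$ in place of $\cf_a(x)$.
\end{theorem}

Under the conditions of Theorem~\ref{t:tau} this applies to every $a>0$. It then
covers every $c$ between $\pi(F)$ and $c_+=\lim_{a\to\infty}\LA'(a)$. For $c>c_+$
the probabilities decay faster than any exponential. Lower tails follow on
replacing $F$ by $-F$.

\begin{proof}
Let $M_n(\alpha)$ denote either $\E[e^{\alpha S_n}]$ or $\E_x[e^{\alpha S_n}]$. We
claim two properties, for a.e.\ $x$ in the second case.
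\begin{description}
\item[P1.] $e^{-n\LA(\alpha)}M_n(\alpha)$ converges uniformly in a complex
neighborhood of $a$. Its limit at $a$ is $\ell=\pi(\cf_a)$ or $\ell=\cf_a(x)$,
respectively.
\item[P2.] $e^{-n\LA(a)}M_n(a+i\omega)\to0$ exponentially fast, uniformly for
$\omega$ in compact subsets of $\R\setminus\{0\}$.
\end{description}
Work in the space $L_2^w$ of Proposition~\ref{t:spectrum}, constructed for $aF$. By
parts (i) and (ii) of that proposition, $\hP_{(a+i\omega)F}$ has spectral radius
less than $e^{\LA(a)}$ when $\omega\ne0$. By upper semicontinuity of the spectrum,
$\|e^{-n\LA(a)}\hP_{\alpha F}^n\|$ decays exponentially, uniformly for $\alpha$ in
a complex neighborhood of any compact set of such points. Together with
\eqref{e:pert}, this proves P1 and P2 for the stationary chain.

To pass to a fixed $x$, suppose that $\psi_n(\alpha,x)$ is analytic in $\alpha$ on
a bounded open set $O$, and that $\pi(|\psi_n(\alpha,\cdot)|)\le C\rho^n$ on $O$,
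with $\rho<1$. Then $\sum_n\rho^{-n/2}\int_O|\psi_n(\alpha,x)|\,d^2\alpha$ is
finite for a.e.\ $x$. For such $x$ the mean value inequality gives
$|\psi_n(\alpha,x)|\le C(x)\rho^{n/2}$ on compact subsets of $O$. Apply this to the
successive differences of the sequence in P1, and to the sequence in P2. This
proves the claim.

By P1 and Cauchy's estimates, the variance of $S_n$ under the probability measure
proportional to $e^{aS_n}\Prob$ is $n\sigma_a^2+O(1)$. If $\sigma_a^2=0$, this
variance is bounded. Then $|M_n(a+i\omega)|\ge M_n(a)/2$ for all small $\omega$ and
all $n$, contrary to P1 and P2. So $\sigma_a^2>0$.

Let $\psi$ be continuous and integrable, with Fourier transform $\hat\psi$ of
compact support. By Fourier inversion, for either initial law,
\[
\E\bigl[e^{aS_n}\psi(S_n-nc)\bigr]
=\frac1{2\pi}\int\hat\psi(\omega)\,e^{-i\omega nc}M_n(a+i\omega)\,d\omega .
\]
By P2 only small $\omega$ contribute. There
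$\LA(a+i\omega)=\LA(a)+i\omega c-\sigma_a^2\omega^2/2+O(\omega^3)$. Substituting
$\omega=t/\sqrt n$ and using P1 and dominated convergence,
\begin{equation}\label{e:llt}
\sqrt{2\pi n\sigma_a^2}\;e^{-n\LA(a)}\,\E\bigl[e^{aS_n}\psi(S_n-nc)\bigr]
\to\ell\int\psi(y)\,dy .
\end{equation}
The function $\psi_0(y)=e^{-ay}\ind\{y\ge0\}$ has majorants and minorants of this
kind whose integrals are arbitrarily close to $1/a$ \cite{GV}. So \eqref{e:llt}
also holds for $\psi_0$. The theorem follows, because
$e^{aS_n}\psi_0(S_n-nc)=e^{anc}\ind\{S_n\ge nc\}$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Reversible and Hyperbounded Chains}

If $P$ is reversible, then $\hP_F$ is self-adjoint on $L_2(e^{-F}\pi)$. So
$m_{2n}(F)$ is comparable to the $2n$th moment of a spectral measure. Since
$m_{n+1}/m_n$ is bounded above and below, the limit in \eqref{e:Lambda} exists.
Theorem~\ref{t:rigid} then gives the full LDP for all bounded functionals, a result
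that goes back to \cite{Wu}. In particular, no reversible chain is in class III.

In two important cases the weight $w$ can be dropped.

\begin{corollary}\label{t:L2}
{\em (Spectral Gap in $L_2$)}
Assume {\em(E)}. The kernel $\hP_F$ has a spectral gap with $w=1$ in each of the
following cases:
\begin{description}
\item[(a)] $P$ is reversible and $\LA_\infty(F)<\LA(F)$.
\item[(b)] $F\in L_\infty$ is arbitrary, and for some $m$ the norm of $\ind_AP^m$
on $L_2(\pi)$ tends to zero as $\pi(A)\to0$. This holds if $P^m$ maps $L_2(\pi)$
into $L_q(\pi)$ for some $q>2$.
\end{description}
In case {\em(b)} the chain is in class I.
\end{corollary}

\begin{proof}
In case (b), the chain stays in $A$ during $[0,km]$ with probability at most
$\|\ind_AP^m\|^k$. Hence $\LA_\infty(0)=-\infty$. Also
$\|T_A^m\|\le c_0^m\|\ind_AP^m\|<1$ when $\pi(A)$ is small. In case (a), $T_A$ is
self-adjoint on $L_2(e^{-F}\pi)$. By Lemma~\ref{t:uniform}, when
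$\pi(A)\le\eps_0$ the spectral measure of any bounded function is supported in
$[-\theta,\theta]$. In both cases, then, $T_A$ has spectral radius less than one on
$L_2(\pi)$ for all small $A$.

Take such an $A$ from Proposition~\ref{t:set}. Apply the factorization
\eqref{e:schur} to $T$, once in $L_2(\pi)$ and once in $L_2^w$. On $K$ the weight
$w=g/f$ is bounded above and below. So for $|\zeta|$ greater than some $\rho<1$,
the two operators $R_\zeta$ are given by the same series and act on the same
space, with equivalent norms. After increasing $\rho$, the resolvent of $T$ on
$L_2(\pi)$ is therefore analytic in $|\zeta|>\rho$, except for a simple pole at
$1$. Hence $T^n$ converges exponentially fast in operator norm on $L_2(\pi)$. The
limit agrees with $\cf\otimes\cmu$ on bounded functions.
\end{proof}

\subparagraph{A singular chain.}
Let $0<\rho<1$, and on $\R^{\mathbb Z}$ let
\[
\Phi_j(n+1)=\rho\,\Phi_{j+1}(n)+\sqrt{1-\rho^2}\;\xi_j(n+1),
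\]
where the $\xi_j(n)$ are independent standard Gaussians. The product Gaussian
measure $\pi$ is invariant, and (E) holds. The chain is not reversible. By
Kakutani's theorem every $P^n(x,\cdot)$ is singular with respect to $\pi$, so it is
not $\psi$-irreducible. It is hypercontractive by Nelson's theorem \cite{Ne}, and
is therefore in class I.

\subsection{Countable State Space Models}

\subparagraph{The M/M/1 queue.}
Let $P(x,x+1)=p$ and $P(x,(x-1)_+)=q=1-p>p$, and let $F=\ind\{x\ne0\}$. The walk
killed on leaving a half-line $[N,\infty)$ survives at exponential rate
$2\sqrt{pq}$. Hence $\LA_\infty(aF)=a+\log(2\sqrt{pq})$. The chain is reversible,
so it is in class II.

Put $t_*=\sqrt{q/p}$ and $a^*=\log((1+t_*)/2)$. For $a<a^*$ there is
$t\in(0,t_*)$ with $e^a(pt+q/t)=pt+q$. Then $t^x$ is an eigenfunction of
$\hP_{aF}$ in $L_2(\pi)$, and its eigenvalue exceeds $2e^a\sqrt{pq}$. By
self-adjointness, $\LA(aF)>\LA_\infty(aF)$. For $a\ge a^*$ the integrable function
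$u(x)=t_*^x$ satisfies $\hP_{aF}u\le2e^a\sqrt{pq}\,u$, so
$\LA(aF)=\LA_\infty(aF)$. Theorem~\ref{t:gap} thus gives a spectral gap exactly
when $a<a^*$. This is the threshold found in \cite{KM03}, and no choice of weight
can move it.

\subparagraph{Two ladders.}
Let $P(k,k-1)=1$ for $k\ge1$, and $P(0,k)=p_k$. Then $\pi(k)$ is proportional to
$\sum_{j\ge k}p_j$. Both of the following chains are geometrically ergodic.

First let $p_k$ be proportional to $e^{-k^2}$ when $k$ is zero or a power of two,
and let $p_k=0$ otherwise. To avoid $0$ for $n$ steps the chain must start above
$n$, so $\LA_\infty(0)=-\infty$ and the chain is in class I. However, $\pi$ is
constant on arbitrarily long intervals. Testing on point masses in these intervals
shows that $P^n-1\otimes\pi$ has norm one on $L_2(\pi)$ for every $n$. So the
weight in Theorems~\ref{t:gap} and~\ref{t:tau} cannot be omitted.

Next let $p_k=(1-\rho)\rho^k$. Put $F(0)=0$, and for $j\ge0$ put $F=-M$ on
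$[3^j,2\cdot3^j)$ and $F=M$ on $[2\cdot3^j,3^{j+1})$. If $I(\mu)<\infty$, then
$\mu$ is invariant for a kernel using only transitions of $P$ (see the Appendix).
So $\mu(k)$ is nonincreasing, and therefore $\LDV(F)\le0$. Starting at $3^{j+1}-1$
and running for $3^j$ steps shows that $\LA(F)\ge M+3\log\rho$. This is positive
for large $M$, so the chain is in class III.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{t:rate}}

Let $u\ge1$ be bounded and let $F=\log(u/Pu)$. Then $\hP_Fu=u$, so $\LA(F)=0$.
Hence $\LA^*(\mu)\ge\mu(\log(u/Pu))$ for every $\mu$.

\medskip\noindent
(a) The remark just made gives $\LA^*\ge I$. For the converse fix $F$ and
$\lambda>e^{\LA(F)}$. The function $u=\sum_{n\ge0}\lambda^{-n}\hP_F^n1$ is
integrable, with $u\ge1$ and $\hP_Fu\le\lambda u$. Its truncation $u_N=\min(u,N)$
satisfies
\[
\log(u_N/Pu_N)\ge(F-\log\lambda)\,\ind\{u\le N\}.
\]
Integrate against $\mu\ll\pi$ and let $N\to\infty$. This gives
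$I(\mu)\ge\mu(F)-\log\lambda$, as required.

\medskip\noindent
(b) Take $B_k$ from T5. Given a bounded $u\ge1$, let $u_k$ equal $\sup u$ on $B_k$
and $u$ elsewhere. Then $\log(u_k/Pu_k)\ge0$ on $B_k$, so $\mu^s$ assigns it a
nonnegative value. Also $\log(u_k/Pu_k)\to\log(u/Pu)$ boundedly in $\pi$-measure.
Hence $\LA^*(\mu)\ge\mu^a(\log(u/Pu))$. Taking the supremum over $u$, and writing
$\delta=\mu^s(\X)$, we obtain
\[
\mu(F)-\LA^*(\mu)\le(1-\delta)\LDV(F)+\delta\|F\|_\infty .
\]
Since $I\ge0=I(\pi)$, we have $|\LDV(F)|\le\|F\|_\infty$, and (b) follows.

\medskip\noindent
(c) Let $I(\mu)<\infty$ and $\mu(F)\in O$. Write $H$ for relative entropy. For
bounded $b$, minimizing over laws $Q$ on $\X\times\X$ with first marginal $\mu$
and second marginal $Q_2$ gives
\[
\min_Q\bigl[H(Q\,|\,\mu\otimes P)+\mu(b)-Q_2(b)\bigr]
=\mu(b)-\mu(\log Pe^b)\le I(\mu).
\]
The level sets of $H(\cdot\,|\,\mu\otimes P)$ are weakly compact in
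$L_1(\mu\otimes P)$. By T6 there is $Q$ with both marginals $\mu$ and
$H(Q\,|\,\mu\otimes P)\le I(\mu)$.

As in \cite[Chapter~8]{DE}, let $Q'=(1-\delta)Q+\delta\,\pi\otimes P$. Its two
marginals equal $\mu'=(1-\delta)\mu+\delta\pi$. Take $\delta>0$ so small that
$\mu'(F)\in O$. By joint convexity, $h:=H(Q'\,|\,\mu'\otimes P)\le I(\mu)$.

Since $Q'$ is equivalent to $\pi\otimes P$, the stationary chain with pair law
$Q'$ is ergodic. Under its law, the ergodic theorem shows that
$S_n(F)/n\to\mu'(F)$ a.s. It also shows that the log-likelihood ratio of the first
$n$ steps, relative to $\Prob$, is $nh+o(n)$ a.s. Changing measure gives
$\Prob\{S_n(F)/n\in O\}\ge e^{-n(h+o(1))}$.
\hfill$\Box$

\end{document}
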